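\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Universality of random generation for special linear groups at all primes simultaneously}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

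\begin{abstract}
We prove that the theorem of Kantor and Lubotzky on the random generation of $\SL_n(\F_p)$ is universal in large dimension. With exponentially high probability, two independent integer matrices with independent, balanced and polynomially bounded entries generate a group containing $\SL_n(\F_p)$ modulo \emph{every} prime $p$ at which they are invertible. For uniform $0/1$ matrices, the probability of failure is $2^{-n+O(\log^2 n)}$, and the rate $2^{-n}$ is optimal. We also show that one of the two matrices can be deterministic, provided that its eigenspaces are small.
\end{abstract}

\section{Introduction}

Given two $n\times n$ integer matrices $A,B$ and a prime $p\nmid\det(AB)$, let
\[\Gamma_p(A,B)=\langle A \bmod p,\ B\bmod p\rangle\le \GL_n(\F_p).\]
We call $p$ an \emph{exceptional prime} of the pair $(A,B)$ if $p\nmid \det(AB)$ and $\Gamma_p(A,B)$ does not contain $\SL_n(\F_p)$. For uniformly distributed elements of a finite simple group, generation is well understood. Dixon~\cite{Dixon} proved that two random elements of an alternating group generate it with probability tending to $1$, and he conjectured the same for all finite simple groups. This was confirmed by Kantor and Lubotzky~\cite{KLu} for classical groups, and by Liebeck and Shalev~\cite{LS} in the remaining cases. Eberhard and Virchow~\cite{EV} found a proof for $\SL_n(\F_q)$ which avoids the classification of finite simple groups. See \cite{GKS,FGG} for the case when one of the two elements is fixed, and \cite{KMP} for the analogous problem for algebras. All these results concern the uniform distribution or its natural analogues.

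On the other hand, many statistics of a \emph{single} large random matrix with independent entries are known to be \emph{universal}, that is, insensitive to the distribution of the entries. Over finite fields, this is the case for the probability of invertibility~\cite{CRR,KK} and for the low degree factors of the characteristic polynomial~\cite{LMN,Eb}. Over the integers, Wood~\cite{Wood} proved universality for the Sylow subgroups of the cokernel, and Nguyen and Wood~\cite{NW} obtained such results for all primes at once.

This raises the question of whether random generation is universal too. Do two large invertible matrices over $\F_2$, whose entries are equal to $1$ with probability $1/3$, typically generate $\GL_n(\F_2)$? Do two random $0/1$ matrices have any exceptional prime? As far as we know, neither question has been answered before, and it was not known whether two random $0/1$ matrices generate a group whose Zariski closure contains $\SL_n$. The theorems of Rivin~\cite{Rivin} and Aoun~\cite{Aoun} on generic Zariski density keep the dimension fixed and let the entries grow. Even if Zariski density is granted, the strong approximation theorem~\cite{MVW} only shows that the number of exceptional primes is finite. We answer all of these questions.

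Let $n\ge 2$ and $K\ge n$ be integers, let $\cP$ be a nonempty set of primes, and let $0<\alpha<1$. A random integer matrix $M$ with at most $n$ rows and at most $n$ columns is called \emph{admissible} if
\begin{enumerate}[label=(A.\arabic*)]
\item the entries of $M$ are independent;
\item\label{A2} $\PP(M_{ij}\equiv r \bmod p)\le 1-\alpha$ for all $i,j$, all $p\in\cP$ and all $r\in\Z$;
\item\label{A3} $|M_{ij}|\le K$ for all $i,j$.
\end{enumerate}
Condition \ref{A2} is the balancedness condition of \cite{Wood,NW}. The entries need not be identically distributed. For an $n\times n$ integer matrix $A$, let
\[m_p(A)=\max_{\theta\in\Fb}\dim\ker(A-\theta I)\]
be the largest dimension of an eigenspace of $A$ over $\Fb$.

\begin{theorem}\label{thmfixed}
There is an absolute constant $C$ with the following property. Let $A$ be a deterministic $n\times n$ integer matrix with entries in $[-K,K]$, and let $B$ be an admissible $n\times n$ random matrix. Then for every integer $k\ge1$,
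\[\PP\big((A,B)\text{ has an exceptional prime }p\in\cP\text{ with }m_p(A)\le k\big)\le K^{Ck}(1-\alpha)^n.\]
\end{theorem}

For example, let $A$ be the permutation matrix of an $n$-cycle, so that $m_p(A)=1$ for every $p$. Let $B$ have independent Bernoulli$(\alpha)$ entries, where $\alpha\le 1/2$. Then the probability that there is an exceptional prime is at most $n^C(1-\alpha)^n$. This tends to $0$ as soon as $\alpha$ exceeds a large constant times $\log n/n$, which is within a constant factor of the density at which the zero rows of $B$ disappear.

A random matrix has small eigenspaces modulo all primes. Together with Theorem~\ref{thmfixed}, this gives our main result.

\begin{theorem}\label{thmmain}
There is an absolute constant $C$ such that for any two independent admissible $n\times n$ random matrices $A$ and $B$,
\[\PP\big((A,B)\text{ has an exceptional prime in }\cP\big)\le \exp\left(\frac{C\log^2K}{\alpha}\right)(1-\alpha)^n.\]
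\end{theorem}

If $\alpha$ is fixed and $K=n^{O(1)}$, then the bound is $(1-\alpha+o(1))^n$. Let us compare the case $\cP=\{p\}$ with the theorem of Kantor and Lubotzky. Exposing the rows one by one shows that an admissible $n\times n$ matrix is invertible modulo $p$ with probability at least $\prod_{j\ge1}(1-(1-\alpha)^j)>0$. So for every fixed $p$ and every nonconstant distribution on $\F_p$, two independent matrices with i.i.d.\ entries from this distribution, conditioned to be invertible, generate a group containing $\SL_n(\F_p)$ with exponentially high probability.

For the two most studied discrete models, we obtain the following.

\begin{theorem}\label{thmbern}
Let $A$ and $B$ be independent, and either both uniform on $\{0,1\}^{n\times n}$ or both uniform on $\{-1,1\}^{n\times n}$.
\begin{enumerate}[label=(\roman*)]
\item The probability that $(A,B)$ has an exceptional prime is at most $2^{-n+O(\log^2n)}$. In the $0/1$ case, it is at least $2^{-n-5}$.
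\item With probability $1-(1/2+o(1))^n$, the matrices $A$ and $B$ are nonsingular, and the commutator subgroup of $\langle A,B\rangle\le\GL_n(\mathbb{Q})$ is dense in
\[\prod_{p\,\nmid\,\det(AB)}\SL_n(\Z_p).\]
In particular, the Zariski closure of $\langle A,B\rangle$ contains $\SL_n$.
\end{enumerate}
\end{theorem}

As in \cite{KLu}, we go through the types of proper subgroups given by Aschbacher's theorem~\cite{Asch}, and we rely on the classification of finite simple groups. However, we cannot take a union bound over subgroups. There are infinitely many primes, and even for one prime, the number of conjugates of a subgroup is too large compared to the entropy of our matrices. Instead, we show that once $A$ is fixed, the obstructions to generation in all characteristics are covered by integer polynomial maps in few variables. Then we apply the zero pattern method of R\'onyai, Babai and Ganapathy~\cite{RBG}, in the field-independent form due to Nelson~\cite{Nelson}. Union bounds over zero patterns were used earlier in the study of the minrank of random graphs~\cite{GRW}.

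\section{Preliminaries}

We write $\beta=1-\alpha$. Note that \ref{A2} and \ref{A3} force
\begin{equation}\label{betalower}
\beta\ge \frac1{2K+1}.
\end{equation}
All implied constants are absolute. When the prime $p$ is clear from the context, we use the same letter for an integer matrix and its reduction modulo $p$.

We say that $f\in\Z[y_1,\dots,y_D]$ has \emph{size} at most $\Delta$ if its degree is at most $\Delta$, and the sum of the absolute values of its coefficients is at most $2^\Delta$. Sizes are subadditive under multiplication, and a sum of $m$ polynomials of size at most $\Delta$ has size at most $\Delta+\log_2m$.

The next lemma is a variant of \cite[Theorem 2.1]{Nelson}. We include a proof in Section~\ref{appzero}.

\begin{lemma}\label{lemzero}
Let $\Delta$ be a positive integer, and let $f_1,\dots,f_m\in\Z[y_1,\dots,y_D]$ have size at most $\Delta$. As $\F$ ranges over all fields and $y$ ranges over $\F^D$, the set $\{i:f_i(y)=0\}$ takes at most $(m\Delta+1)^{D+1}$ different values.
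\end{lemma}

A \emph{family} $\cF$ assigns to each prime $p$ a possibly empty set $\cF_p$ of tuples of matrices over $\Fb$, where the dimensions of the matrices do not depend on $p$. For $s\ge1$, we say that $\cF$ has \emph{complexity $O(s)$} if there is a list of $K^{O(s)}$ tuples of matrices over $\Z[y_1,\dots,y_D]$ such that
\begin{itemize}
\item $D=O(s)$, and all entries have size $K^{O(1)}$;
\item for every $p$, every member of $\cF_p$ is the value of a tuple from the list at some $y\in\Fb^D$.
\end{itemize}
The same list has to work for all primes. It is allowed to produce values outside $\cF_p$, so we never have to impose relations between the variables.

The following operations preserve complexity $O(s)$, and we use them without further comment. We can take a union of $K^{O(s)}$ families, concatenate the members of two families, or adjoin an integer matrix with entries in $[-K,K]$. We can form submatrices, sums, products, Kronecker products and adjugates of matrices of dimension $K^{O(1)}$. We can also invert those members which are invertible, by multiplying the adjugate by a new variable. Only a bounded number of these operations will be applied in succession.

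\begin{lemma}\label{lemhit}
Let $M$ be an admissible $e\times d$ random matrix, and let $\cF$ be a family of $e\times d$ matrices of complexity $O(s)$. Then
\[\PP(M\bmod p\in\cF_p\text{ for some }p\in\cP)\le K^{O(s)}\beta^{de}.\]
\end{lemma}
\begin{proof}
It is enough to consider a single matrix $F$ from the list. For $p\in\cP$ and $y\in\Fb^D$, let
\[R_{ij}(p,y)=\{r\in\Z\cap[-K,K]\,:\,F_{ij}(y)=r\text{ in }\Fb\}.\]
Applying Lemma~\ref{lemzero} to the $de(2K+1)$ polynomials $F_{ij}-r$, we see that the array $(R_{ij}(p,y))_{i,j}$ takes only $K^{O(s)}$ values. Fix one such array $(R_{ij})$. Each $R_{ij}$ lies in a single residue class modulo a prime from $\cP$, so
\[\PP(M_{ij}\in R_{ij}\text{ for all }i,j)\le\beta^{de}.\]
If $M\bmod p=F(y)$, then $M_{ij}\in R_{ij}(p,y)$ for all $i,j$. A union bound over the arrays finishes the proof.
\end{proof}

The next lemma combines this with the pivoting argument of Odlyzko~\cite{Od}.

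\begin{lemma}\label{lemlinear}
Let $M$ be an admissible $n\times n'$ random matrix. Let $\cF$ be a family of complexity $O(s)$ consisting of triples $(\Phi,U,\Psi)$, where $\Phi$ is an $e\times n$ matrix of rank $e$, $U$ is an $n'\times d$ matrix of rank $d$, and $\Psi$ is an $e\times d$ matrix. Then
\[\PP\big(\Phi MU=\Psi\text{ for some }p\in\cP\text{ and }(\Phi,U,\Psi)\in\cF_p\big)\le\binom ne\binom{n'}dK^{O(s)}\beta^{de}.\]
\end{lemma}
\begin{proof}
For each triple, there is a set $I$ of $e$ columns of $\Phi$ and a set $J$ of $d$ rows of $U$ such that the corresponding square submatrices $\Phi_I$ and $U_J$ are invertible. Fix $I$ and $J$, and consider only the triples for which they work. Let $M'$ be obtained from $M$ by replacing the block $M_{I,J}$ with zeros. Then $\Phi MU=\Psi$ is equivalent to
\[M_{I,J}=\Phi_I^{-1}(\Psi-\Phi M'U)U_J^{-1}.\]
Conditioned on $M'$, the right hand side runs through a family of complexity $O(s)$, and $M_{I,J}$ is still admissible. Now apply Lemma~\ref{lemhit} and sum over $I$ and $J$.
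\end{proof}

Small eigenspaces enter the proof through the following lemma.

\begin{lemma}\label{leminter}
Let $A$ be an $n\times n$ integer matrix with entries in $[-K,K]$, let $d\le n$, and let $\mathcal J$ be a family of $d\times d$ matrices of complexity $O(s)$. Consider all $n\times d$ matrices $Q$ over $\Fb$ such that $AQ=QJ$ for some $J\in\mathcal J_p$, where $p$ ranges over the primes with $m_p(A)\le k$. They form a family of complexity $O(s+dk)$.
\end{lemma}
\begin{proof}
For a fixed $J$, the solutions of $AQ=QJ$ form a space of dimension at most $dk$. Indeed, we may assume that $J$ is upper triangular. Then the $i$th column $q_i$ of $Q$ is subject to the condition that $(A-J_{ii}I)q_i$ is a prescribed combination of the earlier columns.

Thus, $AQ=QJ$ is a system of $nd$ linear equations in $nd$ unknowns of some corank $c\le dk$. Its matrix has an invertible submatrix of dimension $nd-c$. There are at most $\sum_{c\le dk}(nd)^{2c}=K^{O(dk)}$ choices for the position of this submatrix. For each choice, take the $c$ unknowns outside it as new variables, and express the other unknowns using the inverse of the submatrix.
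\end{proof}

Finally, we need a coarse form of Aschbacher's theorem~\cite{Asch}, combined with standard facts on representations of quasisimple groups. We derive it in Section~\ref{appgroup}. Weights are written in the basis of fundamental weights.

\begin{lemma}\label{lemgroup}
There is an absolute constant $C_0$ with the following property. Let $\Gamma\le\GL_n(\F_p)$ be a subgroup not containing $\SL_n(\F_p)$. Let $V=\Fb^n$, and let $Z$ be the group of scalar matrices in $\Gamma$. Then at least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\Gamma$ is reducible on $V$.
\item $\Gamma$ permutes the summands of a decomposition $V=V_1\oplus\dots\oplus V_t$, where $t\ge2$ and the summands have equal dimension.
\item $V\cong V_1\otimes V_2$, where $2\le\dim V_1\le\dim V_2$, and every element of $\Gamma$ has the form $g_1\otimes g_2$.
\item $\Gamma$ preserves a nondegenerate bilinear form on $V$ up to scalars.
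\item $V\cong W^{\otimes t}$ for some $t\ge2$, and every element of $\Gamma$ has the form $(g_1\otimes\dots\otimes g_t)\pi$, where $\pi$ permutes the tensor factors.
\item $\Gamma$ is irreducible on $V$. Moreover, either $|\Gamma/Z|\le\exp(C_0\log^2n)$, or $\Gamma/Z$ is the alternating or the symmetric group of some degree $9\le m\le n+2$.
\item $\Gamma$ is irreducible on $V$, and $\Gamma\le\Fb^{\times}\rho(X)$. Here $X$ is a simply connected simple algebraic group over $\Fb$ of rank $r\le C_0\sqrt n$, and $\rho$ is an irreducible representation of $X$ on $V$ whose highest weight has all coordinates smaller than $n$.
\end{enumerate}
\end{lemma}

\section{The proof of Theorem~\ref{thmfixed}}

\subsection{The outline of the proof}

We may assume that $k\le n$. In this section, we only consider primes $p\in\cP$ such that $p\nmid\det A$ and $m_p(A)\le k$. For each case (x) of Lemma~\ref{lemgroup}, let $E_{\rm x}$ be the event that for some such prime, $B$ is invertible modulo $p$ and $\Gamma_p(A,B)$ satisfies (x). We prove three estimates.
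\begin{itemize}
\item The $d$-dimensional invariant subspaces of $A$ have complexity $O(dk)$, and each of them imposes $d(n-d)$ linear conditions on $B$. This gives
\begin{equation}\label{est1}
\PP(E_{\rm a})\le\sum_{1\le d\le n/2}K^{O(dk)}\beta^{d(n-d)}.
\end{equation}
\item In cases (b), (c) and (d), the structures preserved by $A$ have complexity $O(nk)$, and each of them imposes at least $2n^2/9$ linear conditions on $B$. This gives
\begin{equation}\label{est2}
\PP(E_{\rm b}\cup E_{\rm c}\cup E_{\rm d})\le K^{O(nk)}\beta^{2n^2/9}.
\end{equation}
\item In the remaining cases, the matrix $B$ itself lies in a family of complexity $O(nk)$. This gives
\begin{equation}\label{est3}
\PP(E_{\rm e}\cup E_{\rm f}\cup E_{\rm g})\le K^{O(nk)}\beta^{n^2}.
\end{equation}
\end{itemize}
The dominant contribution comes from the term $d=1$ of \eqref{est1}. The main difficulty lies in cases (f) and (g), where the representations depend on $p$. We deal with this by reconstructing the pair $(A,B)$ from a single matrix coefficient, which turns out to have a description independent of $p$.

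\subsection{Details of the proof}

\paragraph{Case (a).}
Assume that $A$ and $B$ have a common invariant subspace of dimension $1\le d\le n/2$. Choose a Jordan basis for the restriction of $A$ to this subspace, and let $U$ be the $n\times d$ matrix formed by this basis. Then $AU=UJ$ with a bidiagonal matrix $J$. The bidiagonal matrices have complexity $O(d)$, so by Lemma~\ref{leminter}, the possible matrices $U$ have complexity $O(dk)$.

Choose $d$ rows of $U$ which form an invertible matrix $U_1$, and let $U_2$ consist of the other rows. There are at most $n^d$ choices. Up to the order of the columns, let $\Phi=(-U_2U_1^{-1}\mid I_{n-d})$. This matrix has rank $n-d$, and its kernel is the column space of $U$. Hence $\Phi BU=0$. By Lemma~\ref{lemlinear}, the probability of this event is at most
\[\binom nd^2K^{O(dk)}\beta^{d(n-d)}=K^{O(dk)}\beta^{d(n-d)}.\]
An invariant subspace of dimension $d>n/2$ gives an invariant subspace of dimension $n-d$ for the pair $(A^T,B^T)$, which satisfies the same assumptions. This proves \eqref{est1}.

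\paragraph{Cases (b) and (c).}
In both cases, we find an invertible matrix $Q$ and matrices $\Phi_0,U_0$ of dimensions $(n-d)\times n$ and $n\times d$, both of full rank, such that
\begin{equation}\label{sparse}
Q^{-1}AQ\text{ has at most $4n$ nonzero entries},\qquad \Phi_0Q^{-1}BQU_0=0,\qquad n/3\le d\le n/2.
\end{equation}
Moreover, $(\Phi_0,U_0)$ will lie in a family of complexity $O(n)$.

In case (b), consider a cycle of length $l$ of the permutation induced by $A$ on the summands. Choose a Jordan basis for $A^l$ on one summand of the cycle, and transport it to the other summands by $A,\dots,A^{l-1}$. Let the columns of $Q$ be the vectors obtained from all the cycles. Then $Q^{-1}AQ$ has at most $2n$ nonzero entries. The matrix $B$ maps $V_1\oplus\dots\oplus V_{\lfloor t/2\rfloor}$ onto a sum of $\lfloor t/2\rfloor$ summands. So we can choose $U_0$ to be a coordinate inclusion and $\Phi_0$ to be a coordinate projection. There are at most $4^n$ such pairs.

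In case (c), write $A=A_1\otimes A_2$ and $B=B_1\otimes B_2$, and let $a=\dim V_1\le\sqrt n$. Let the columns of $Q$ be the tensor products of Jordan bases for $A_1$ and $A_2$. Then $Q^{-1}AQ$ has at most $4n$ nonzero entries. Working in these bases, let $U_1$ consist of the first $\lfloor a/2\rfloor$ columns of $I_a$, and let $\Phi_1$ be a $\lceil a/2\rceil\times a$ matrix of full rank with $\Phi_1B_1U_1=0$. Put $U_0=U_1\otimes I$ and $\Phi_0=\Phi_1\otimes I$. We take the at most $n$ entries of $\Phi_1$ as variables.

The matrices with at most $4n$ nonzero entries have complexity $O(n)$. Thus, by Lemma~\ref{leminter}, for each $d$ the triples $(\Phi_0Q^{-1},QU_0,0)$ have complexity $O(nk)$. Since $d(n-d)\ge2n^2/9$, it follows from \eqref{sparse} and Lemma~\ref{lemlinear} that
\[\PP(E_{\rm b}\cup E_{\rm c})\le K^{O(nk)}\beta^{2n^2/9}.\]

\paragraph{Case (d).}
There is an invertible matrix $Y$ and there are $a,b\in\Fb^\times$ such that $A^TYA=aY$ and $B^TYB=bY$. The first equation can be written as
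\[AY^{-1}=Y^{-1}\big(a(A^T)^{-1}\big).\]
The matrices $a(A^T)^{-1}$ have complexity $O(1)$. So by Lemma~\ref{leminter}, the possible matrices $Y^{-1}$, and hence also the possible matrices $Y$, have complexity $O(nk)$.

Write $B=(B_1\mid B_2)$, where $B_1$ has $\lfloor n/2\rfloor$ columns, and condition on $B_1$. The second equation implies
\[(B_1^TY)B_2=bY_{12},\]
where $Y_{12}$ is the upper right $\lfloor n/2\rfloor\times\lceil n/2\rceil$ block of $Y$. As $B$ is invertible modulo $p$, the matrix $B_1^TY$ has full row rank. Lemma~\ref{lemlinear}, applied to $B_2$ with $U=I$, gives
\[\PP(E_{\rm d})\le K^{O(nk)}\beta^{\lfloor n^2/4\rfloor}.\]
Since $\lfloor n^2/4\rfloor\ge2n^2/9$, this completes the proof of \eqref{est2}.

\paragraph{Cases (e), (f) and (g).}
Let $\mathcal G_p$ be the set of pairs $(A\bmod p,\,B)$, where $B$ now ranges over all elements of $\GL_n(\F_p)$ such that the generated group satisfies (e), (f) or (g). We will prove the following.

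\begin{claim}\label{claimconj}
There is a family of complexity $O(nk)$ which contains a simultaneous conjugate of every member of $\mathcal G$.
\end{claim}

This implies \eqref{est3}. Indeed, if $(A_0,B_0)=(Q^{-1}AQ,Q^{-1}BQ)$ lies in this family, then $AQ=QA_0$. By Lemma~\ref{leminter}, the possible matrices $Q$ have complexity $O(nk)$. Hence so do the matrices $B=QB_0Q^{-1}$, and Lemma~\ref{lemhit} applies.

In case (e), the claim is immediate. We have $t\le\log_2n$, so there are $n^{O(n)}$ choices for $t$ and the two permutations. The $2t$ tensor factors have $2tn^{2/t}=O(n)$ entries, which we take as variables.

For the other two cases, we need some notation. By a \emph{word} we mean a finite, possibly empty, string $w$ in two letters. We write $|w|$ for its length, and $w(A,B)$ for the corresponding product of matrices. A \emph{coefficient function} of $(A,B)$ is a function of the form
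\[c(w)=\varphi\,w(A,B)\,v,\]
where $\varphi$ is a nonzero row vector and $v$ is a nonzero column vector over $\Fb$. The next claim is an instance of the classical reconstruction of a linear representation from its Hankel matrix, see \cite[Chapter 2]{BR}.

\begin{claim}\label{claimhankel}
Consider a family of pairs of $n\times n$ matrices, each pair acting irreducibly. Assume that we can choose a coefficient function $c$ for each pair such that the vectors $(c(w))_{|w|\le2n}$ have complexity $O(nk)$. Then some family of complexity $O(nk)$ contains a simultaneous conjugate of each pair.
\end{claim}
\begin{proof}
Start with the vector $v$. As long as the vectors found so far do not span the whole space, irreducibility allows us to increase their span by applying $A$ or $B$ to one of them. We obtain words $u_1,\dots,u_n$ of length less than $n$ such that the matrix $Q$ with columns $u_j(A,B)v$ is invertible. At most $(2n)^n$ lists of words can arise in this way. Similarly, we obtain one of at most $(2n)^n$ lists $u_1',\dots,u_n'$ such that the matrix $Q'$ with rows $\varphi\,u_i'(A,B)$ is invertible.

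Once the two lists are fixed, every entry of $Q'Q$, $Q'AQ$ and $Q'BQ$ is the value of $c$ at a fixed word of length at most $2n$. It remains to note that
\[Q^{-1}AQ=(Q'Q)^{-1}(Q'AQ)\qquad\text{and}\qquad Q^{-1}BQ=(Q'Q)^{-1}(Q'BQ).\qedhere\]
\end{proof}

So Claim~\ref{claimconj} follows from the next two claims.

\begin{claim}
The pairs in $\mathcal G$ satisfying {\rm(f)} fulfill the assumption of Claim~\ref{claimhankel}.
\end{claim}
\begin{proof}
We first show that the vectors
\begin{equation}\label{traces}
\big(\tr w(A,B)\big)_{|w|\le3n^2}
\end{equation}
have complexity $O(n)$. Choose $a,b\in\Fb^\times$ with $a^n=\det A$ and $b^n=\det B$. Then $H=\langle A/a,B/b\rangle$ is a finite irreducible subgroup of $\SL_n(\Fb)$. It is a central extension of $\Gamma/Z$ by a cyclic group of order at most $n$.

If $|\Gamma/Z|\le\exp(C_0\log^2n)$, we use the theorem of Lubotzky~\cite{Lub} that there are at most $N^{O(\log N)}$ two-generator groups of order $N$. It leaves $\exp(O(\log^4n))$ possibilities for the isomorphism type of $H$. Otherwise, $\Gamma/Z$ is an alternating or symmetric group of degree $9\le m\le n+2$. Such a group has Schur multiplier of order $2$ and abelianization of order at most $2$, so it has at most four central extensions by a given cyclic group. Altogether, $H$ is isomorphic to a member of a list of $n^{O(n)}$ groups of order $n^{O(n)}$, and this list does not depend on $p$.

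Fix a group $H$ from the list. We claim that there are at most $|H|(1+\log_2|H|)$ tables of integers $0\le t_i(h)<|H|$, indexed by $1\le i\le n$ and $h\in H$, with the following property. For every $p$ and every irreducible representation $\rho:H\to\GL_n(\Fb)$, one of these tables satisfies
\[\tr\rho(h)=\sum_{i=1}^n\zeta^{t_i(h)}\qquad\text{for all }h\in H\]
with a suitable $\zeta\in\Fb$. Indeed, if $p\nmid|H|$, then $\rho$ is the reduction of one of the at most $|H|$ irreducible complex representations. In this case, we use the table which expresses the complex eigenvalues as powers of a primitive $|H|$th root of unity. At most $\log_2|H|$ primes divide $|H|$. For each of them, there are at most $|H|$ irreducible representations, and we add one table for each.

The exponents $t_i(h)$ have $O(n)$ digits in base $n$. Taking $\zeta,\zeta^n,\zeta^{n^2},\dots$ as $O(n)$ separate variables, each $\zeta^{t_i(h)}$ becomes a monomial of degree $O(n^2)$. We have $A=a\rho(g)$ and $B=b\rho(h)$, where there are $|H|^2$ choices for $g,h\in H$. If the two letters occur $i$ and $j$ times in $w$, then
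\[\tr w(A,B)=a^ib^j\tr\rho(w(g,h)).\]
Taking $a$ and $b$ as two more variables, we see that the vectors \eqref{traces} have complexity $O(n)$.

Next we pass from traces to a coefficient function. Let $\mu$ be the minimal polynomial of $A$ over $\Fb$, and let $\theta$ be one of its roots. Write $\mu(x)/(x-\theta)=\sum_{l<n}z_lx^l$, and put $E=\sum_{l<n}z_lA^l$. Then $E\ne0$ and $(A-\theta I)E=0$, so $1\le\rank E\le k$. Thus, the left ideal $M_n(\Fb)E$ has dimension $N\le nk$.

By Burnside's theorem, $A$ and $B$ generate the algebra $M_n(\Fb)$. Arguing as in the proof of Claim~\ref{claimhankel}, we find a basis $w_1(A,B)E,\dots,w_N(A,B)E$ of this ideal such that $|w_i|<nk\le n^2$, and there are only $K^{O(nk)}$ possibilities for the list $w_1,\dots,w_N$. Every nonzero left ideal contains a matrix of rank one, so we can write
\[v\varphi=\sum_{i=1}^Ny_i\,w_i(A,B)E\]
with nonzero vectors $v$ and $\varphi$. The corresponding coefficient function is
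\[c(w)=\tr\big(w(A,B)\,v\varphi\big)=\sum_{i=1}^N\sum_{l<n}y_iz_l\tr\big(w(A,B)\,w_i(A,B)\,A^l\big).\]
For $|w|\le2n$, all these traces appear in \eqref{traces}. Taking the $y_i$ and the $z_l$ as new variables, the claim follows.
\end{proof}

\begin{claim}
The pairs in $\mathcal G$ satisfying {\rm(g)} fulfill the assumption of Claim~\ref{claimhankel}.
\end{claim}
\begin{proof}
There are $n^{O(\sqrt n)}$ choices for the root system of $X$ and the highest weight $\lambda$. Fix one of them, and write $A=a\rho(g)$ and $B=b\rho(h)$, where $g,h\in X$.

By the Bruhat decomposition, every element of $X$ is a product of $O(r^2)=O(n)$ root elements $x_\gamma(t)$. Here we use that each standard representative of a simple reflection is a product of three root elements, and that the maximal torus of the simply connected group $X$ is a product of $r$ subgroups $\{h_\gamma(t)\}$, whose elements are products of six root elements. Fix the two sequences of roots used for $g$ and $h$. There are $n^{O(n)}$ choices. We take the $O(n)$ parameters $t$, together with $a$ and $b$, as variables.

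Let $v$ be a highest weight vector of $V$. Let $\varphi$ vanish on all the other weight spaces and satisfy $\varphi v=1$. For $|w|\le2n$, the number $c(w)=\varphi\,w(A,B)\,v$ is a monomial in $a,b$ of degree $|w|$ times an expression of the form
\begin{equation}\label{coefficient}
\varphi\,\rho\big(x_{\gamma_1}(t_1)\cdots x_{\gamma_N}(t_N)\big)\,v,\qquad N=O(n^2),
\end{equation}
where each $t_i$ is one of our variables. It is enough to show that \eqref{coefficient} is given by an integer polynomial of size $n^{O(1)}$ which does not depend on $p$.

Let $V_{\mathbb C}$ be the irreducible module with highest weight $\lambda$ for the corresponding complex Lie algebra, with highest weight vector $v_0$. Let $e_\gamma$ be the root vectors of a Chevalley basis. The divided powers $e_\gamma^j/j!$, applied repeatedly to $v_0$, generate a lattice $V_\Z$ whose $\lambda$-weight space is $\Z v_0$. The element $x_\gamma(t)$ acts on $V_\Z\otimes\Fb$ as $\sum_jt^je_\gamma^j/j!$, and $V$ is the quotient of $V_\Z\otimes\Fb$ by a submodule in which the weight $\lambda$ does not occur, see \cite[\S2, \S3 and \S12]{St}.

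Equip $V_{\mathbb C}$ with a Hermitian inner product which is invariant under the compact real form and satisfies $\|v_0\|=1$. The weight spaces are orthogonal, so \eqref{coefficient} is the reduction modulo $p$ of the integer polynomial
\begin{equation}\label{intpoly}
\sum_{j_1,\dots,j_N\ge0}t_1^{j_1}\cdots t_N^{j_N}\left\langle\frac{e_{\gamma_1}^{j_1}}{j_1!}\cdots\frac{e_{\gamma_N}^{j_N}}{j_N!}v_0,\,v_0\right\rangle.
\end{equation}
Let $L=\max_\gamma\langle\lambda,\gamma^\vee\rangle$. Every coroot has height $O(r)$ and the coordinates of $\lambda$ are less than $n$, so $L=O(n^2)$. Under the copy of $\mathfrak{sl}_2$ attached to a root $\gamma$, the module $V_{\mathbb C}$ is an orthogonal sum of irreducible modules of dimension at most $L+1$. Therefore $e_\gamma^{L+1}=0$, and the operator norm of $e_\gamma$ is at most $L$. It follows that \eqref{intpoly} has degree at most $NL$, and the sum of the absolute values of its coefficients is at most $\exp(NL)$. So it has size $O(n^4)$.
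\end{proof}

This proves Claim~\ref{claimconj}, and with it \eqref{est3}.

\paragraph{Combining the estimates.}
By Lemma~\ref{lemgroup} and \eqref{est1}--\eqref{est3}, there is an absolute constant $C_1$ such that the probability in Theorem~\ref{thmfixed} is at most
\begin{equation}\label{total}
\sum_{1\le d\le n/2}K^{C_1dk}\beta^{d(n-d)}+K^{C_1nk}\beta^{2n^2/9}.
\end{equation}
Let $x=K^{C_1k}\beta^{n/9}$. If $x>1/2$, then $\beta^n\ge K^{-O(k)}$. By \eqref{betalower}, the same holds if $n<9$. In both cases, the theorem is trivial for a large enough $C$.

So assume that $x\le1/2$ and $n\ge9$. For $d\le n/2$, we have
\[d(n-d)=(n-1)+(d-1)(n-d-1)\ge(n-1)+(d-1)n/9.\]
Thus, \eqref{total} is at most
\[K^{C_1k}\beta^{n-1}\sum_{d\ge1}x^{d-1}+x^n\beta^{n^2/9}\le2K^{C_1k}\beta^{n-1}+\beta^n.\]
Using \eqref{betalower} once more, this is at most $K^{O(k)}\beta^n$, and Theorem~\ref{thmfixed} follows.

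\section{The proofs of Theorems~\ref{thmmain} and~\ref{thmbern}}

\begin{lemma}\label{lemmult}
If $A$ is an admissible $n\times n$ random matrix and $1\le j\le n$, then
\[\PP\big(m_p(A)=j\text{ for some }p\in\cP\big)\le K^{O(j)}\beta^{j^2}.\]
\end{lemma}
\begin{proof}
Assume that $N=A-\theta I$ has rank $n-j$ over $\Fb$. Then there are sets $R,S$ of size $j$ such that the submatrix $N_{R^c,S^c}$ is invertible, and we have
\[N_{R,S}=N_{R,S^c}\,N_{R^c,S^c}^{-1}\,N_{R^c,S}.\]
Fix $R$ and $S$, for which there are at most $n^{2j}$ choices, and condition on the entries of $A$ outside $R\times S$. Taking $\theta$ as a variable, the equation above places $A_{R,S}$ in a family of complexity $O(1)$. Now apply Lemma~\ref{lemhit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Condition on $A$, and apply Theorem~\ref{thmfixed} with $k=\max_{p\in\cP}m_p(A)$. By Lemma~\ref{lemmult}, the probability that there is an exceptional prime in $\cP$ is at most
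\[\sum_{j=1}^nK^{C_2j}\beta^{j^2}\beta^n\le\beta^n\sum_{j=1}^n\exp(C_2j\log K-\alpha j^2)\le n\exp\left(\frac{C_2^2\log^2K}{4\alpha}\right)\beta^n\]
for an absolute constant $C_2$. Since $n\le K$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmbern}]
We use Theorem~\ref{thmmain} with $\alpha=1/2$ and $K=n$. For $0/1$ matrices, let $\cP$ be the set of all primes. For $\pm1$ matrices, let $\cP$ be the set of odd primes. In the latter case the determinants are even, so $2$ is never exceptional. This gives the upper bound in (i).

For the lower bound, note that a uniform $0/1$ matrix is invertible modulo $2$ with probability at least $1/4$, and conditioned on this event, it is uniform on $\GL_n(\F_2)$. This group has one orbit on the nonzero vectors and two orbits on the ordered pairs of nonzero vectors. So the number of nonzero fixed vectors of a uniform element has mean $1$ and second moment $2$, and it is positive with probability at least $1/2$. Thus, with probability at least $1/8$, the matrix $A$ is invertible modulo $2$ and fixes a nonzero vector. Given $A$, the matrix $B$ is invertible modulo $2$ and fixes the same vector with probability at least $2^{-n}/4$. In this case, $2$ is exceptional.

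We turn to (ii). By the theorem of Tikhomirov~\cite{Tik}, each of the two matrices is singular with probability $(1/2+o(1))^n$. In view of (i), it remains to prove density when $n\ge5$, both matrices are nonsingular, and there is no exceptional prime.

Let $\Lambda$ be the commutator subgroup of $\langle A,B\rangle$, and let $p\nmid\det(AB)$. Then $\Lambda\le\SL_n(\Z_p)$, and $\Lambda$ maps onto the perfect group $\SL_n(\F_p)$. By \cite[Theorem 1.3]{Vasiu}, for $n\ge5$ and any $p$, no proper closed subgroup of $\SL_n(\Z_p)$ maps onto $\SL_n(\F_p)$. Hence $\Lambda$ is dense in $\SL_n(\Z_p)$, and in particular it is Zariski dense in $\SL_n$.

The same result shows that $\PSL_n(\F_p)$ is the only finite simple continuous quotient of $\SL_n(\Z_p)$. These groups are pairwise non-isomorphic as $p$ varies. So by Goursat's lemma, $\Lambda$ is dense in every finite subproduct of $\prod_{p\nmid\det(AB)}\SL_n(\Z_p)$, and therefore in the whole product.
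\end{proof}

\appendix
\section{Appendix}

\subsection{The proof of Lemma~\ref{lemzero}}\label{appzero}

The polynomials $g_j$ below are the ones used in \cite{RBG,Nelson}. We replace the pigeonhole argument of \cite{Nelson} with a covolume estimate.

Let $S_1,\dots,S_N$ be the distinct sets of the form $\{i:f_i(y)\ne0\}$, ordered so that $|S_1|\ge\dots\ge|S_N|$. Let $y^{(j)}$ be a point, over some field, which realizes $S_j$. Put $g_j=\prod_{i\in S_j}f_i$. Then $g_j(y^{(j)})\ne0$. For $l<j$, we have $S_l\not\subseteq S_j$, so $g_l(y^{(j)})=0$. Hence $g_j$ is not an integer combination of $g_1,\dots,g_{j-1}$.

The coefficient vectors of the $g_j$ lie in $\Z^R$ for some $R\le(m\Delta+1)^D$, and they have Euclidean length at most $2^{m\Delta}$. Let $\Lambda_j$ be the lattice generated by the first $j$ of them. Its covolume in its real span is at least $1$, where we assign covolume $1$ to $\Lambda_0=\{0\}$. When we pass from $\Lambda_{j-1}$ to $\Lambda_j$, there are two possibilities. Either the rank grows and the covolume is multiplied by at most $2^{m\Delta}$, or the rank is unchanged and the covolume is divided by at least $2$. The first happens at most $R$ times, so the second happens at most $Rm\Delta$ times. Thus, $N\le R(m\Delta+1)$.

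\subsection{The proof of Lemma~\ref{lemgroup}}\label{appgroup}

The argument is the standard reduction of \cite{Asch}, carried out over $\Fb$. Assume that none of (a)--(e) holds.

Since (a) and (b) fail, Clifford's theorem shows that every normal subgroup of $\Gamma$ acts homogeneously on $V$. Since (c) fails, every normal subgroup not contained in $Z$ is irreducible. As $n\ge2$, we have $\Gamma\ne Z$. Let $N/Z$ be a minimal normal subgroup of $\Gamma/Z$. Then $N$ is irreducible, so its centralizer in $\Gamma$ is $Z$.

First assume that $N/Z$ is abelian. Representatives of distinct cosets of $Z$ in $N$ are eigenvectors for the conjugation action of $N$ on $M_n(\Fb)$, with distinct characters. So they are linearly independent, and $|N/Z|\le n^2$. Taking commutators embeds the kernel of the action of $\Gamma/Z$ on $N/Z$ into $\Hom(N/Z,Z)$, which has order at most $n^2$. Therefore,
\[|\Gamma/Z|\le n^2|\Aut(N/Z)|\le n^2(n^2)^{2\log_2n},\]
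and (f) holds.

Otherwise, the commutator subgroup of $N$ is an irreducible central product of $t$ quasisimple groups, which are permuted transitively by $\Gamma$. Accordingly, $V$ is a tensor product of $t$ factors permuted by $\Gamma$. Since (e) fails, we have $t=1$. So $\Gamma$ has an irreducible quasisimple normal subgroup $S$, and $T\le\Gamma/Z\le\Aut(T)$ for the simple group $T=S/Z(S)$.

We now use the classification of finite simple groups. By increasing $C_0$, we may ignore finitely many groups $T$, including the sporadic ones.
\begin{itemize}
\item If $T$ is alternating of degree $m\ge9$, then $n\ge m-2$ by \cite[Proposition 5.3.7]{KL}. So (f) holds.
\item Let $T$ be of Lie type of rank $r$ over $\F_q$, where $p\nmid q$. The bounds of Landazuri and Seitz~\cite{LaS} give $r\log q=O(\log n)$. Since $\log|\Aut(T)|=O(r^2\log q)$, again (f) holds.
\end{itemize}

It remains to consider groups $T$ of Lie type in characteristic $p$. We may assume that $S$ is a quotient of the corresponding finite subgroup $\widetilde S$ of a simply connected simple algebraic group $X$. We use Steinberg's restriction and tensor product theorems, see \cite[\S5.4]{KL}.

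If $V$ were self-dual as an $S$-module, then $S$ would preserve a nondegenerate bilinear form, unique up to scalars, and (d) would hold. So $V$ is not self-dual. Every irreducible $\widetilde S$-module is the restriction of an irreducible $X$-module, and all of these are self-dual if the Weyl group contains $-1$. Hence $X$ has type $A_r$ with $r\ge2$, type $D_r$ with $r$ odd, or type $E_6$. In these types, the graph automorphism takes every irreducible module to its dual.

The group $\widetilde S$ is $X(q)$ or ${}^2X(q)$ for some $q=p^f$, and
\[V\cong L(\lambda_0)\otimes L(\lambda_1)^{(p)}\otimes\dots\otimes L(\lambda_{f-1})^{(p^{f-1})}\]
for uniquely determined $p$-restricted weights $\lambda_i$. Here the superscripts denote Frobenius twists. On $\widetilde S$, we have $L(\lambda)^{(q)}\cong L(\lambda)$ in the untwisted case, and $L(\lambda)^{(q)}\cong L(\lambda)^*$ in the twisted case. The module $V$ is realized over $\F_p$, so $V^{(p)}\cong V$. By uniqueness, all the $\lambda_i$ are equal to the same weight $\lambda$. In the twisted case, we also get $L(\lambda)\cong L(\lambda)^*$, which is impossible. Thus, $\widetilde S=X(q)$.

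Let $\rho$ be the representation of $X$ on $L(\lambda)$, and let $F$ be the standard $p$-Frobenius map of $X$. We can identify $V$ with $L(\lambda)^{\otimes f}$ in such a way that $x\in\widetilde S$ acts as
\begin{equation}\label{steinberg}
\rho(x)\otimes\rho(Fx)\otimes\dots\otimes\rho(F^{f-1}x).
\end{equation}
An inner-diagonal automorphism of $\widetilde S$ is conjugation by some $x\in X$, and on $V$ it is induced by the operator \eqref{steinberg}. Field automorphisms are induced by cyclic permutations of the tensor factors.

Every element of $\Gamma$ induces an automorphism of $\widetilde S$ which preserves the isomorphism class of $V$. As $V\not\cong V^*$, this automorphism is a product of an inner-diagonal and a field automorphism. By Schur's lemma, every element of $\Gamma$ is therefore a scalar multiple of an operator \eqref{steinberg} with $x\in X$, composed with a cyclic permutation of the factors. Since (e) fails, we get $f=1$ and $\Gamma\le\Fb^\times\rho(X)$.

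To obtain (g), we have to bound $\lambda$ and the rank $r$. As $\lambda$ is $p$-restricted, for each simple root $\gamma$ all the weights $\lambda-j\gamma$ with $0\le j\le\langle\lambda,\gamma^\vee\rangle$ occur in $V$. So the coordinates of $\lambda$ are smaller than $n$. The number $n$ is also at least the size of the Weyl orbit of any weight of $V$.

In type $D_r$, the module is not self-dual, so $\lambda$ has a nonzero coordinate at a spin node, and $n\ge2^{r-1}$. In type $A_r$, we may assume that $r\ge3$. Let $\omega_1,\dots,\omega_r$ be the fundamental weights. If $\lambda$ is not a multiple of $\omega_1$ or $\omega_r$, then its orbit has at least $\binom{r+1}2$ elements. If $\lambda=j\omega_1$ with $j\ge2$, then the same is true for the weight $(j-2)\omega_1+\omega_2$ of $V$, and the case $\lambda=j\omega_r$ is symmetric. Finally, if $\lambda\in\{\omega_1,\omega_r\}$, then $n=r+1$, and $S$ is a perfect subgroup of $\GL_n(\F_p)$ of order $|\SL_n(\F_p)|$. This means that $S=\SL_n(\F_p)$, which we have excluded. So $r=O(\sqrt n)$ in all cases, and (g) holds.

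\end{document}
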